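# Bounded height in non-isotrivial pencils of semi-abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a one-parameter family of semi-abelian varieties over $\overline{\mathbf Q}$ whose abelian quotient is isotrivial and whose extension class is free to move. Given a subvariety $X$ and a finitely generated constant-free group of sections, we show that, outside a set of parameters of bounded height, a section meets $X$ only if it lies in $X$. For tori this is a theorem of Amoroso, Masser and Zannier.

## 1. Introduction

The aim of this article is to prove a specialization theorem for the intersection of a subvariety with a finitely generated group, in families of semi-abelian varieties that need not be isotrivial.

For tori, such a theorem is due to Amoroso, Masser and Zannier [AMZ, Theorem 1.2]. It contains Beukers' height bound for the roots of $t^n+(1-t)^n=1$ [Beu], as well as the toric counterpart [BMZ] of Silverman's specialization theorem [Si]. In [AMZ, §2.3] they ask for analogues beyond tori, noting that tori have only isotrivial families. The bounded height theorems of Kühne [Kü] and Ge [Ge] concern intersections with subgroups, and the present problem lies in the degenerate case of such statements (cf. [AMZ, §2.2]).

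A semi-abelian variety can move through its abelian quotient or through its extension class. We solve the problem for all families that move in the second way. In relative dimension two, other intersection problems for these families are studied in [BMPZ, BS].

Put $k=\overline{\mathbf Q}$, let $B$ be a smooth connected projective curve over $k$, and let $F=k(B)$. We call *pencil* an extension of commutative $F$-groups
$$1\to T\to G\xrightarrow{\ \pi\ }A_F\to0,$$
where $T=\mathbf G_m^\tau$ and $A$ is an abelian variety over $k$. Every semi-abelian variety with isotrivial abelian quotient takes this form after a finite extension of $F$.

Extending the definition of [AMZ], we say that a subgroup $\Gamma\subset G(F)$ is *constant-free* if the following holds for every quotient $G'$ of $G$, with torus $T'$ and abelian quotient $A'$: the images of $\Gamma$ in $G'$ and in $A'$ meet $T'(k)$ and $A'(k)$, respectively, only in torsion points.

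**Theorem.** *Let $G$ be a pencil, $\Gamma\subset G(F)$ a finitely generated constant-free subgroup, and $X\subset G$ a closed subvariety. There is a constant $C$ such that, for all $b\in B(k)$ with $h(b)\ge C$ and all $\gamma\in\Gamma$,*
$$\gamma(b)\in X_b\iff\gamma\in X.$$

Here $X_b$ is the fibre of the closure of $X$ in a model of $G$. We do not treat families whose abelian quotient moves, and, unlike the bound in [AMZ], ours is not made effective.

The main point is to replace a section $\gamma$ of degree $d$ by a curve drawn in the single fibre $G_b$ (Section 4). This makes the arithmetic of the curve depend on $b$. However, the relative height recalled in Section 3 grows only linearly. The cost is therefore of order $d^{1/2}h(b)$, while the expected height of $\gamma(b)$ is of order $d\,h(b)$.

Sections 5 and 6 contain estimates that are uniform in $b$. Section 7 gives a functional independence statement, using logarithmic derivatives in the manner of Buium [Bu]. In Section 8 we apply Thue's method. As in [AMZ], it rests on Siegel's lemma and Wronskians. The use of a difference map on a product goes back to Vojta and Faltings (cf. [Vo]), and the gain at places where $b$ is close to a base point is as in [Bo]. We conclude by a descent in Section 9, and give an example in Section 10.

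## 2. Notation and conventions

We write $h$ for the absolute logarithmic Weil height. The height of a polynomial is that of its vector of coefficients. Sums over the places $v$ of a number field carry the usual weights $n_v$. Every quasi-projective variety is given an embedding, hence a height. For $f\in\mathbf P^n(F)$, we write $\deg f$ for the degree of $f^*\mathcal O(1)$ on $B$. A fixed morphism $\varphi$ of quasi-projective $k$-varieties satisfies
$$h(\varphi(y))\ll1+h(y),\qquad\deg\varphi(f)\ll\deg f.\tag{2.1}$$

The ratio of two heights on $B$ tends to the ratio of the degrees of their divisors. The choice of an ample height on $B$ is thus immaterial. Moreover, a bound $h(f(b))\le\Theta(1+h(b))$ for almost all $b$ implies $\deg f\ll\Theta$.

Implied constants never depend on $\gamma$, on $b$, or on the parameter $s$ introduced later. Since only points $b$ of large height matter, we work over an affine open set $U\subset B$ which we shrink freely.

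We use two known results.

* **Siegel's lemma** [RT, Theorem 2.2]. If a subspace of $k^n$ has dimension at least $n/3$ and is defined by linear forms of height at most $\eta$, it contains a nonzero vector of height $\ll\eta+n$. We normalize this vector so that one coordinate is $1$.
* **Small points.** Let $Y$ be an irreducible component of the zero set in $\mathbf P^N$ of boundedly many forms, of bounded degree and of height at most $\eta$. Then $\deg Y\ll1$, and the points of height $\ll1+\eta$ are Zariski dense in $Y$. This combines the arithmetic Bézout theorem [BGS] with [Zh1, Theorem 5.2].

Algebraic subgroups of $T_F$ and of $A_F$ are defined over $k$. Hence quotients and connected subgroups of a pencil are pencils, and homomorphisms of pencils induce constant homomorphisms on the tori and on the abelian quotients.

The image of a constant-free group $\Gamma$ in a quotient is constant-free. So is $\Gamma\cap H(F)$ in a connected subgroup $H$. Indeed, a quotient $H/H'$ embeds in $G/H'$, and the induced maps on tori and on abelian quotients have finite kernels.

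## 3. Relative height on the universal extension

Put $M=(A^\vee)^\tau$. Let $\mathscr P_1,\dots,\mathscr P_\tau$ be the pull-backs to $A\times M$ of the rigidified Poincaré bundle, and let $\mathscr E$ be the fibre product of the associated $\mathbf G_m$-torsors. By the Weil–Barsotti formula, $\mathscr E\to M$ is the universal extension of $A$ by $T$. Thus $G$ comes from a morphism $q:B\to M$, and $G_b=\mathscr E_{q(b)}$. The family is isotrivial only when $q$ is constant.

Completing each torsor to a $\mathbf P^1$-bundle gives a projective variety $\overline{\mathscr E}$, with boundary divisor $Z_\infty$. The group $G_b$ acts on the fibre $\overline G_b$. We fix an embedding $\overline{\mathscr E}\subset\mathbf P^N$ with
$$\mathcal O(1)=\mathcal O(aZ_\infty)\otimes L\otimes L',$$
where $a\ge1$, $L$ is symmetric and ample on $A$, and $L'$ is ample on $M$. For $\gamma\in G(F)\subset\mathbf P^N(F)$, put $d(\gamma)=1+\deg\gamma$.

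Give the Poincaré bundle its canonical adelic metric [Zh2]. For $y=(y_j)\in\mathscr E$, set
$$\ell_{j,v}(y)=\log\|y_j\|_v,\qquad h_{\rm rel}(y)=\sum_vn_v\sum_j|\ell_{j,v}(y)|.$$
On each fibre this is Bertrand's relative height [Ber], in the metric form given by Chambert-Loir [CL, §§4, 5, 7]. We need two features of that description.

* The theorem of the square is an isometry. So $\ell_{j,v}$ is a homomorphism on each fibre, and on $T$ it is the logarithm of the absolute value of the $j$-th coordinate.
* One defines an adelic metric on $\mathcal O(Z_\infty)$ by giving its canonical section the norm $\exp(-\sum_j|\ell_{j,v}|)$.

These formulas make sense on the whole projective variety $\overline{\mathscr E}$. Therefore, for $\mu\in M(k)$ and $y\in\mathscr E_\mu(k)$,
$$h(y)=a\,h_{\rm rel}(y)+\hat h_L(\pi y)+h_{L'}(\mu)+O(1),$$
with an error independent of $\mu$. In particular $h_{\rm rel}(y)\ll1+h(y)$. Since $h_{\rm rel}$ is a seminorm on each fibre and $\hat h_L$ is quadratic, we get, for boundedly many $y_i\in\mathscr E_\mu(k)$ and any integers $n_i$,
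$$h\Big(\sum n_iy_i\Big)\ll1+h(\mu)+\sum n_i^2\,\hat h_L(\pi y_i)+\sum|n_i|\,h_{\rm rel}(y_i).\tag{3.1}$$

## 4. Freezing the extension class

From now on $\Gamma$ is finitely generated and constant-free. Choose $\sigma_1,\dots,\sigma_l\in\Gamma$ lifting a basis of $\pi(\Gamma)$ modulo torsion. Choose also a basis $\sigma_{l+1},\dots,\sigma_r$ of $\Gamma\cap T(F)$ modulo torsion. Every $\gamma\in\Gamma$ can be written
$$\gamma=\sum_{i=0}^rn_i\sigma_i,\qquad n_0=1,$$
where $\sigma_0$ belongs to a fixed finite set of coset representatives and $\pi\sigma_0$ is torsion. Put
$$|\gamma|=\sum_{i\le l}n_i^2+\sum_{i>l}|n_i|.$$

**Proposition 4.1.** *There is an open set $\Omega\subset U\times U$ containing the diagonal and, for each $\gamma\in\Gamma$, a morphism $\tilde\gamma:\Omega\to\mathscr E$ such that*
$$\tilde\gamma(b',b)\in G_b,\qquad\tilde\gamma(b,b)=\gamma(b),\qquad\pi\tilde\gamma(b',b)=\pi\gamma(b'),$$
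$$h(\tilde\gamma(b',b))\ll|\gamma|\,(1+h(b'))+|\gamma|^{1/2}h(b).$$

*Proof.* For $i\le l$, pull back the $T$-torsor $\mathscr E\to A\times M$ by $(b',b)\mapsto(\pi\sigma_i(b'),q(b))$. This torsor has a section near the generic point of the diagonal. Multiplying by a suitable $T$-valued rational function of $b'$, we obtain a section $\tilde\sigma_i$ with $\tilde\sigma_i(b,b)=\sigma_i(b)$. For $i>l$, put $\tilde\sigma_i(b',b)=\sigma_i(b')\in T\subset G_b$. After shrinking $U$, all the $\tilde\sigma_i$ are defined on an open neighbourhood $\Omega$ of the diagonal. Set $\tilde\gamma=\sum n_i\tilde\sigma_i$.

Let $y_i=\tilde\sigma_i(b',b)$. For $i\le l$, (2.1) gives
$$\hat h_L(\pi y_i)\ll1+h(b'),\qquad h_{\rm rel}(y_i)\ll1+h(b')+h(b).$$
For $i>l$ we have $\pi y_i=0$ and $h_{\rm rel}(y_i)\ll1+h(b')$. Since $\sum_{i\le l}|n_i|\ll|\gamma|^{1/2}$, the estimate follows from (3.1). ∎

We write $\gamma_b=\tilde\gamma(\cdot,b)$. This is an $F$-point of the constant group $G_b$. It is regular on $U_b=\{b':(b',b)\in\Omega\}$, whose complement in $B$ has bounded cardinality.

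**Corollary 4.2.** *We have $|\gamma|\ll d(\gamma)\ll|\gamma|$. In particular, $\Gamma$ has finitely many elements of bounded degree.*

*Proof.* Taking $b'=b$ in the proposition gives $d(\gamma)\ll|\gamma|$.

Conversely, the $L$-degree is a positive definite quadratic form on the lattice $A(F)/A(k)$. The elements $\pi\sigma_1,\dots,\pi\sigma_l$ are independent in this lattice, because $\Gamma$ is constant-free. So $\sum_{i\le l}n_i^2\ll d(\gamma)$. The first part and (2.1) now show that $\sum_{i>l}n_i\sigma_i\in T(F)$ has degree $\ll d(\gamma)$. The $\sigma_i$ with $i>l$ are independent modulo constants, so their tuples of divisors are linearly independent. Hence $\sum_{i>l}|n_i|\ll d(\gamma)$. ∎

## 5. Sizes of functions

Fix $o\in U(k)$ and a local parameter $t\in F$ at $o$, and put $\delta=[F:k(t)]$. Choose $w\in F$ integral over $k[t]$, vanishing at $o$ and at no other zero of $t$. If $P$ is its characteristic polynomial over $k(t)$, then $0$ is a simple root of $P(0,\cdot)$. Hence $F=k(t,w)$ and $P_w(0,0)\ne0$.

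Shrinking $U$ around $o$ and renumbering the coordinates of $\mathbf P^N$, we may assume the following.

* $U$ is the plane curve $\{P=0,\ P_1\ne0\}$, where $P_1$ is a multiple of $P_w$.
* The only zero of $t$ on $U$ is $o$.
* The coordinate $X_0$ does not vanish at the origin of $G_b$, for $b\in U$.

Until the end of Section 8 we take $h(b)=h(t(b))$.

Let $R=k[t,w]$ and $\Theta\ge1$. A finite family in $R$ has *size* at most $\Theta$ if its members are represented by polynomials of degree at most $\Theta$ whose coefficients, together with $1$, form a point of height at most $\Theta$. A similar notion is used in [AMZ, §3].

For families of bounded cardinality, a bounded number of unions, sums, products and applications of the derivation $\partial=P_w\,d/dt$ of $R$ multiplies the size by $O(1)$. A nonzero element of size at most $\Theta$ vanishes at $o$ to order $O(\Theta)$. By Eisenstein's theorem for $w$, the Taylor coefficients at $o$ of order $O(\Theta)$ of a family of size at most $\Theta$ have joint height $O(\Theta)$.

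**Lemma 5.1.** *If $W\in R\smallsetminus\{0\}$ has size at most $\Theta$ and $b\in U(k)$, then $\operatorname{ord}_b(W)\,h(b)\ll\Theta$.*

*Proof.* The norm of $W$ is, up to sign, its resultant with $P$. The Sylvester matrix has $O(\Theta)$ rows coming from $P$ and $\delta$ rows coming from $W$. So the norm is a polynomial in $t$ of degree and height $O(\Theta)$, and the sum of the heights of its roots is $O(\Theta)$. Among these roots, $t(b)$ has multiplicity at least $\operatorname{ord}_bW$. ∎

**Lemma 5.2.** *If $f\in\mathbf P^N(F)$ satisfies $h(f(b'))\le\Theta(1+h(b'))$ for almost all $b'$, then $f$ has homogeneous coordinates in $R$ of size $O(\Theta)$.*

*Proof.* Consider first $\varphi\in k(t)$ with $h(\varphi(u))\le\Theta(1+h(u))$ for almost all $u\in k$. Its degree is at most $n=\lceil\Theta\rceil$. Choose $4n+1$ roots of unity $\zeta$ at which $\varphi$ is finite and satisfies this bound. Siegel's lemma gives a nonzero pair of polynomials $(p_1,p_2)$, of degree at most $3n$ and height $O(\Theta)$, with $p_1(\zeta)=\varphi(\zeta)p_2(\zeta)$ for all these $\zeta$. Comparing degrees gives $\varphi=p_1/p_2$.

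In general, divide the coordinates of $f$ by a nonzero one and write the quotients as $\sum_{i<\delta}\varphi_{ji}(t)w^i$. For almost all $u$, evaluate at the $\delta$ points above $u$ and solve the Vandermonde system. This gives $h(\varphi_{ji}(u))\ll\Theta(1+h(u))$. Apply the first case and clear denominators. ∎

## 6. Local estimates

The objects fixed so far are defined over a number field $K$. The symbol $c_v$ denotes numbers $\ge1$ that depend only on the place of $K$ below $v$ and equal $1$ for almost all places. We use $t,w,1/P_1$ as coordinates on $U$. For a point $y$ of an affine space, $\|y\|_v$ is the maximum of $1$ and the absolute values of its coordinates.

A *gauge* is a function of the form $\rho_v(b)=c_v^{-1}\|b\|_v^{-c}$, with $c\ge0$. Let $\mathbf a(b)=(1,a_1(b),\dots,a_N(b))$ be the coordinates of the origin of $G_b$, and let $|\cdot|_v$ denote the maximum norm on vectors.

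**Proposition 6.1.** *There is a gauge $\rho$ with the following properties. Let $b\in U(k)$, let $v$ be a place, and let $\Delta\subset\mathbf C_v$ be the disc $|u-t(b)|_v<\rho_v(b)$.*

1. *There is an analytic map $\beta:\Delta\to U_b$ with $t\circ\beta=\mathrm{id}$. Its image contains every point of $U$ whose coordinates $t,w$ differ from those of $b$ by less than $\rho_v(b)$.*
2. *For every $\gamma\in\Gamma$, the map $u\mapsto\gamma(b)-\gamma_b(\beta(u))$ has an analytic lift $Z:\Delta\to\mathbf C_v^{N+1}\smallsetminus\{0\}$ with $Z(t(b))=\mathbf a(b)$ and*
$$|Z(u)|_v\le\begin{cases}|\mathbf a(b)|_v&\text{if $v$ is finite,}\\ \exp(O(d(\gamma)))\,|\mathbf a(b)|_v&\text{if $v$ is archimedean.}\end{cases}$$

*Proof.* We begin with a general remark. Let $V$ be an affine variety and $I=(f_1,\dots,f_n)$ an ideal of its ring. Let $\varphi$ be a section of $I^\nu$ on an open neighbourhood $V'$ of the zero set of $I$. There is $p\in1+I$ vanishing outside $V'$, and some power of $p$ times $\varphi$ lies in $I^\nu$. Consequently, for suitable $c_v$ and $c$, the inequality $|f(y)|_v<c_v^{-1}\|y\|_v^{-c}$ implies
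$$y\in V'\quad\text{and}\quad|\varphi(y)|_v\le c_v\|y\|_v^c\,|f(y)|_v^\nu.\tag{6.1}$$

*Neighbourhoods of the origin.* On the affine open set $X_0\ne0$ of $\overline G_U$, the functions $\xi_j=X_j/X_0-a_j$ generate the ideal of the zero section. On the fibre square, $\xi(y-y')-\xi(y)+\xi(y')$ vanishes to second order along the zero section. By (6.1), there is a gauge $\rho''$ such that
$$\mathcal N=\{y\in\overline G_b(\mathbf C_v):X_0(y)\ne0,\ |\xi(y)|_v<\rho''_v(b)\}$$
lies in $G_b$ and is a subgroup when $v$ is finite.

When $v$ is archimedean, the Fubini–Study distance from $y$ to the origin is $O(|\xi(y)|_v)$, and the zero section of $\mathscr E(\mathbf C)$ is compact. Decreasing $\rho''$, we may therefore assume that $|\ell_{j,v}|\le1$ on $\mathcal N$. We may also assume that $\pi(\mathcal N)$ lies in a fixed neighbourhood of $0$ on which $\exp_A$ has a bounded inverse.

*The disc.* Apply (6.1) to the diagonal of $U\times U$, with $\nu=1$. We obtain a gauge $\rho'$ with the following property: if the three coordinates of $b'$ are within $\rho'_v(b)$ of those of $b$, then $b'\in U_b$ and
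$$\tilde\sigma_i(b,b)-\tilde\sigma_i(b',b)\in\mathcal N\quad\text{for all }i.$$

Write $P(t(b)+u,w(b)+y)=P_w(b)(y-\Xi(u,y))$. Then $\Xi(0,0)=\Xi_y(0,0)=0$. Since $P_w$ is a unit on $U$, the coefficients of $\Xi$ are bounded by the inverse of a gauge. So there are gauges $\rho\le\rho_1$ such that, for $|u|_v<\rho_v(b)$, the contraction principle gives a unique solution of $y=\Xi(u,y)$ with $|y|_v<\rho_{1,v}(b)$. This solution is analytic in $u$, and $|y|_v\le|u|_v/\rho_{1,v}(b)$. After decreasing $\rho$, the resulting point stays within $\rho'_v(b)$ of $b$. This proves (1).

*The lift.* The map in (2) is $f=\sum n_if_i$, where each $f_i=\tilde\sigma_i(b,b)-\tilde\sigma_i(\beta(\cdot),b)$ takes values in $\mathcal N$. If $v$ is finite, $f$ also takes values in $\mathcal N$, and the lift with $Z_0=1$ works.

If $v$ is archimedean, we trivialize the three factors of $f^*\mathcal O(1)$.

* The canonical section of $f^*\mathcal O(Z_\infty)$ has no zero, and $|\ell_{j,v}(f)|\le\sum|n_i|\ll d(\gamma)$.
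* We have $\pi f=\exp_A\circ\,\omega$, with $\omega$ holomorphic and $|\omega|\ll\sum_{i\le l}|n_i|\ll d(\gamma)^{1/2}$. By the Appell–Humbert theorem, $\exp_A^*L$ has a trivializing section whose logarithmic norm at $\omega$ is $O(1+|\omega|^2)$.
* The bundle $f^*L'$ is constant.

Thus $f^*\mathcal O(1)$ has a nowhere vanishing holomorphic section whose norm varies by a factor $\exp(O(d(\gamma)))$. By compactness of $\overline{\mathscr E}(\mathbf C)$, the same holds for the Fubini–Study metric. The dual section, normalized at the centre, is the required lift. ∎

## 7. Relations of small degree

We call *projection* of $G$ either a nontrivial character $G\to\mathbf G_m$, or a map $G\to A/A'$, where $A'$ is a proper algebraic subgroup of $A$. There are countably many projections. On $A/A'$, degrees are taken with respect to a symmetric very ample line bundle.

We use the following theorem of Kolchin [Ko, Chapter VI, §7]. Let $F_0\subset F_1$ be differential fields of characteristic zero with the same algebraically closed field of constants. Let $G^*$ be a connected commutative algebraic group over the constants. Suppose that $z\in G^*(F_1)$ has its logarithmic derivative in $\operatorname{Lie}G^*\otimes F_0$. Then $F_0(z)/F_0$ is strongly normal. Its Galois group is an algebraic subgroup $H\subset G^*$, of dimension $\operatorname{trdeg}_{F_0}F_0(z)$, acting on $z$ by translation. In particular, the image of $z$ in $G^*/H$ is $F_0$-rational.

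**Proposition 7.1.** *Given integers $D$ and $\nu$, there are a finite set $\Psi$ of projections and a constant $C$ with the following property. Let $h(b)\ge C$ and $e\ge1$. Let $z\in G_b(F)$ be regular outside at most $\nu$ points of $B$. Suppose that some form $Q\in F[X_0,\dots,X_N]$ of degree $D$, with coefficients of degree at most $e$, vanishes at $z$ but not on $G_b$. Then $\deg\psi_b(z)\le Ce$ for some $\psi\in\Psi$.*

*Proof.* Enumerate the projections as $\psi_1,\psi_2,\dots$ and suppose the statement false. For each $n$ there is then a counterexample $(b_n,z_n,Q_n,e_n)$ with $h(b_n)\ge n$ and
$$\deg\psi_{i,b_n}(z_n)>ne_n\qquad(i\le n).\tag{7.1}$$

Take ultrapowers $k^*\subset F^*$ along a non-principal ultrafilter. The field of constants of $d/dt$ on $F^*$ is $k^*$. Let $F_0\subset F^*$ consist of the classes of sequences $(f_n)$ with $\deg f_n=O(e_n)$. It is a subfield containing $k^*$. It is stable under $d/dt$, because $\deg(df/dt)\le2\deg f+O(1)$.

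The point $(b_n)\in U(k^*)$ is generic, so it defines an embedding $F\to k^*$. The fibre $G^*$ at this point is the corresponding base change of $G$. The sequence $(z_n)$ defines $z^*\in G^*(F^*)$. The forms $Q_n$ define a form over $F_0$ that vanishes at $z^*$ but not on $G^*$. Hence $\operatorname{trdeg}_{F_0}F_0(z^*)<\dim G$.

An invariant differential on $G_{b_n}$ pulls back by $z_n$ to a differential on $B$ with at most $\nu$ poles, all simple. Its quotient by $dt$ has bounded degree. So the logarithmic derivative of $z^*$ is defined over $F_0$. By Kolchin's theorem, $z^*$ is $F_0$-rational modulo a proper algebraic subgroup $H$ of $G^*$.

We claim that some projection kills $H$. If $\pi(H)\ne A$, take $A'=\pi(H)$, which is defined over $k$. Otherwise $G^*/H$ is a nontrivial torus, and some nontrivial character of $G^*$ kills $H$. Characters of $G^*$ are determined by their restrictions to the split torus $T$. They are therefore fixed by $\operatorname{Aut}(k^*/F)$, and come from characters of $G$. This proves the claim.

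Thus some $\psi_i(z^*)$ is $F_0$-rational, which contradicts (7.1). ∎

## 8. Thue's method

Let $S$ be a quasi-projective variety and $\mathcal Y\subset G_U\times S$ a closed subset, with fibres $\mathcal Y_{b,s}\subset G_b$.

**Proposition 8.1.** *There are a finite set $\Psi$ of projections and a constant $C$ with the following property. Let $\gamma\in\Gamma$, $s\in S(k)$ and $h(b)\ge C$, and suppose that $\gamma(b)\in\mathcal Y_{b,s}\ne G_b$. Then, for some $\psi\in\Psi$,*
$$\deg\psi(\gamma)\le C\Big(d(\gamma)^{1/2}+\frac{d(\gamma)+h(s)}{h(b)}\Big).$$

*Proof.* Put $g=\dim G$, $d=d(\gamma)$, $x=\gamma(b)$ and
$$\Theta=d+d^{1/2}h(b)+h(s).$$
We must obtain $\deg\psi(\gamma)\ll\Theta/h(b)$. We may assume that $h(b)\ge1$ and, since $(o,o)\in\Omega$, that $o\in U_b$. Note that $\Theta\ge h(b)$.

Specializing equations of $\mathcal Y$ gives a form of bounded degree and height $O(\Theta)$ that vanishes at $x$ but not on $G_b$. Let $Y$ be an irreducible component through $x$ of its zero set in $\overline G_b$. Then $\dim Y=g-1$. By Section 2, $\deg Y\le\delta_0$ for a constant $\delta_0$, and $Y\cap G_b$ contains a dense set $\Sigma$ of points of height $O(\Theta)$.

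By Proposition 4.1, Corollary 4.2 and Lemma 5.2, $\gamma_b$ has homogeneous coordinates $\mathbf c\in R^{N+1}$ of size $O(\Theta)$.

Subtraction $\mathscr E\times_M\mathscr E\to\mathbf P^N$ is given by finitely many systems $\Lambda(X,X')$ of bihomogeneous forms. Each system represents subtraction wherever it is nonzero, and at every point at least one of them is nonzero. These systems do not depend on $b$.

*Step 1: the auxiliary polynomial.* Fix $D$ such that
$$\binom{D+g}{g}\ge8\delta\,(\delta_0D^{g-1}+g).$$
Let $e$ be an integer with $1\le e\le\Theta$, to be chosen in Step 4, and put $m=4\delta e$. The constants in Steps 1–3 do not depend on $e$.

Choose monomials $X^\mu$ that form a basis of the forms of degree $D$ modulo the ideal of $\overline G_b$. There are at least $\binom{D+g}g$ of them. Let $V$ be the $k$-vector space of polynomials
$$Q(t,X)=\sum_\mu q_\mu(t)X^\mu,\qquad\deg_tq_\mu<e.$$
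Consider the morphism
$$U_b\times Y\to\mathbf A^1\times\overline G_b,\qquad(b',y)\mapsto\big(t(b'),\,y-\gamma_b(b')\big).$$
Let $V_j\subset V$ consist of those $Q$ whose pull-back is divisible by $t^j$. Dividing by $t^j$ and restricting to $\{o\}\times Y$ embeds $V_j/V_{j+1}$ in $H^0(Y',\mathcal O(D))$, where $Y'=Y-\gamma_b(o)$.

The variety $Y'$ is integral and has the same degree as $Y$. The degree of a nondegenerate projective variety exceeds its codimension, so this space of sections has dimension at most $\delta_0D^{g-1}+g$. Hence $V_m$ has codimension at most $\frac12\dim V$.

Since $\Sigma$ is dense in $Y$, membership in $V_m$ can be tested on the curves $U_b\times\{y\}$ with $y\in\Sigma$. For such a point, with coordinates $\mathbf y$, choose $\Lambda$ nonzero at $(y,\gamma_b(o))$. Let $\nu=O(\Theta)$ be the common order of vanishing of $\mathbf c$ at $o$. The test is the vanishing of the first $m$ Taylor coefficients of
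$$Q\big(t,\Lambda(\mathbf y,t^{-\nu}\mathbf c)\big).$$
By Section 5, these coefficients are linear forms in $Q$ of height $O(\Theta)$. Siegel's lemma provides a nonzero $Q\in V_m$ with $h(Q)\ll\Theta$.

*Step 2: the order of vanishing at $b$.* Put $z=x-\gamma_b\in G_b(F)$, so that $z(b)=0$, and let
$$\varphi=\big(Q(t,X)/X_0^D\big)(z)\in F.$$
This function is regular at $b$. In this step and the next, we assume that $\varphi\ne0$, and we write
$$\varphi=\alpha\,(t-t(b))^\kappa+\cdots,\qquad\alpha\ne0.$$

Choose $\Lambda$ nonzero at $(x,x)$, and set $\Phi(X)=Q(t,\Lambda(X,\mathbf c))\in R[X]$. The coefficients of $\Phi$ are bounded in number and have size $O(\Theta)$. Choose among them a basis $f_1,\dots,f_n$ of their $k$-span. The Wronskian $W=\det(\partial^{i-1}f_j)$ is nonzero and has size $O(\Theta)$.

If $\mathbf x$ are coordinates of $x$, then
$$\Phi(\mathbf x)=\Lambda_0(\mathbf x,\mathbf c)^D\,\varphi$$
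is a nonzero $k$-linear combination of the $f_j$ that vanishes to order at least $\kappa$ at $b$. Substituting it for a suitable $f_j$ in the Wronskian shows that $\operatorname{ord}_bW\ge\kappa-n+1$. By Lemma 5.1,
$$\kappa\,h(b)\ll\Theta.\tag{8.1}$$
The height of $x$ has played no role here.

*Step 3: the product formula.* At a place $v$, take $\Delta$, $\beta$ and $Z$ from Proposition 6.1, and put $\varphi_v(u)=Q(u,Z(u))$. Since $Z_0(t(b))=1$, the leading term of $\varphi_v$ at $t(b)$ is $\alpha(u-t(b))^\kappa$. On $\Delta$ we have $|\varphi_v|_v\le B_v$, where
$$B_v=|Q|_v\,\max(1,|t(b)|_v)^e\,|\mathbf a(b)|_v^D$$
at finite places, with an extra factor $\exp(O(\Theta))$ at archimedean places. Thus
$$\sum_vn_v\log B_v\le e\,h(b)+O(\Theta).$$

Put $\varepsilon_v=\max(|t(b)|_v,|w(b)|_v)$. Since $P_1(0,0)\ne0$, there are numbers $c_v$ such that $\varepsilon_v<c_v^{-1}$ implies $\rho_v(b)\ge c_v^{-1}$. In that case $0\in\Delta$ and $\beta(0)=o$. Since $x\in Y$ and $Q\in V_m$, the function $\varphi_v$ then vanishes to order at least $m$ at $0$. Using Schwarz's lemma in that case, and Cauchy's inequality otherwise, we obtain at every place
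$$|\alpha|_v\le B_v\,\rho_v(b)^{-\kappa}\min(1,c_v\varepsilon_v)^m.$$

The only common zero of $t$ and $w$ on $B$ is $o$, and it is simple. So $\sum_vn_v\log^+(1/\varepsilon_v)$ is a Weil height of $b$ for the divisor $(o)$, and it is at least $h(b)/(2\delta)-O(1)$. Also $\sum_vn_v\log(1/\rho_v(b))\ll h(b)$. The product formula for $\alpha$ gives
$$0\le e\,h(b)+O(\Theta)+O(\kappa\,h(b))-2e\,h(b).$$
By (8.1), there is a constant $c_0$ such that $e\,h(b)\le c_0\Theta$.

*Step 4: conclusion.* Suppose that $h(b)\ge c_0+1$, and choose
$$e=\lfloor c_0\Theta/h(b)\rfloor+1.$$
Then $e\le(c_0+1)\Theta/h(b)\le\Theta$, so this choice is allowed. It violates the inequality of Step 3, and therefore $\varphi=0$.

Thus $Q$, viewed as a form over $F$, vanishes at $z$. By the choice of the monomials, it does not vanish on $G_b$. Its coefficients have degree at most $\delta e$ on $B$, and $z$ is regular on $U_b$. Proposition 7.1 gives a projection $\psi$, in a fixed finite set, with $\deg\psi_b(z)\ll e$.

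If $\psi$ factors through $A$, then $\psi_b(z)=\psi_b(x)-\psi(\gamma)$, so $\deg\psi(\gamma)\ll e$. If $\psi$ is a character, then
$$\psi(\gamma)=\frac{\psi_b(x)}{\psi_b(z)}\prod_{i\le l}\left(\frac{\psi(\sigma_i)}{\psi_b(\tilde\sigma_i(\cdot,b))}\right)^{n_i}.$$
Each fraction in the product is the restriction of a fixed rational function on $B\times B$, so it has bounded degree. Hence $\deg\psi(\gamma)\ll e+d^{1/2}$. In both cases $\deg\psi(\gamma)\ll\Theta/h(b)$. ∎

## 9. Descent

**Lemma 9.1.** *Let $\psi$ be a projection and $H$ the identity component of its kernel. There is a finitely generated constant-free group $\Gamma_H\subset H(F)$ such that every $\gamma\in\Gamma$ can be written $\gamma=\gamma_0+\gamma_1$, with $\gamma_1\in\Gamma_H$ and*
$$h(\gamma_0(b))\ll(1+\deg\psi(\gamma))(1+h(b)),\qquad d(\gamma_0)\ll1+\deg\psi(\gamma).$$

*Proof.* The second bound follows from the first.

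Suppose that $\psi$ factors through $A$, and take $\Gamma_H=\Gamma\cap H(F)$. Choose $\theta_i\in\Gamma$ lifting a basis of $\psi(\Gamma)$ modulo torsion. We can take $\gamma_0=\theta+\sum m_i\theta_i$, with $\theta$ in a fixed finite set. The $\psi(\theta_i)$ are independent modulo constants, so $\sum m_i^2\ll1+\deg\psi(\gamma)$. Now apply (3.1).

Suppose that $\psi$ is a character. It is nontrivial on $T$, so there is a cocharacter $\lambda$ of $T$ with $\psi\circ\lambda=[n]$ for some $n\ge1$. The homomorphism $p=[n]-\lambda\circ\psi$ maps $G$ onto $H$; take $\Gamma_H=p(\Gamma)$. Write $\gamma=n\gamma'+\theta$, with $\gamma'\in\Gamma$ and $\theta$ in a fixed finite set, and put
$$\gamma_1=p(\gamma'),\qquad\gamma_0=\theta+\lambda(\psi(\gamma')).$$
The function $\psi(\gamma')$ has degree $\ll1+\deg\psi(\gamma)$. It lies in the finitely generated group $\psi(\Gamma)$, whose constants are torsion. Its exponents in a basis of this group modulo torsion therefore satisfy the same bound. We conclude again by (3.1). ∎

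**Proposition 9.2.** *Let $\mathcal Y\subset G_U\times S$ be closed. There are a finite set $\mathcal H$ of nonzero connected subgroups of $G$ and a constant $C$ with the following property. If $\gamma\in\Gamma$ and*
$$h(b)\ge C,\qquad d(\gamma)\ge C\Big(1+\frac{h(s)}{h(b)}\Big),\qquad\gamma(b)\in\mathcal Y_{b,s},$$
*then $\gamma(b)+H_b\subset\mathcal Y_{b,s}$ for some $H\in\mathcal H$.*

*Proof.* We argue by induction on $\dim G$. If $G=0$, the hypotheses cannot hold once $C$ is large. Let $G\ne0$. If $\mathcal Y_{b,s}=G_b$, we take $H=G$.

Otherwise put $d=d(\gamma)$ and $\varepsilon=C^{-1/2}$. The implied constants below do not depend on $C$. By Proposition 8.1, there is a projection $\psi$, in a fixed finite set, with
$$1+\deg\psi(\gamma)\ll\varepsilon d.$$
Take $H$ and $\gamma=\gamma_0+\gamma_1$ from Lemma 9.1. By (2.1), $d\ll d(\gamma_0)+d(\gamma_1)$, where the last degree is computed in the pencil $H$. For $C$ large, this gives $d(\gamma_1)\gg d$.

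Put $S'=S\times G_U$. Let $\mathcal Y'\subset H_U\times S'$ be the closed set of triples $(y,s,y_0)$ such that $y$ and $y_0$ lie over the same point of $U$ and $(y+y_0,s)\in\mathcal Y$. For $s'=(s,\gamma_0(b))$ we have
$$\gamma_1(b)\in\mathcal Y'_{b,s'},\qquad1+\frac{h(s')}{h(b)}\ll\varepsilon d\ll\varepsilon\,d(\gamma_1).$$

Only finitely many triples $(H,\Gamma_H,\mathcal Y')$ occur, and $\dim H<\dim G$. So the induction hypothesis applies once $C$ is large. It gives a nonzero connected subgroup $H'\subset H$, in a fixed finite set, with $\gamma_1(b)+H'_b\subset\mathcal Y'_{b,s'}$. This means that $\gamma(b)+H'_b\subset\mathcal Y_{b,s}$. ∎

*Proof of the Theorem.* Let $\mathcal X$ be the closure of $X$ in $G_U$. If $\gamma\in X$, then $\gamma(b)\in X_b$. Suppose that $\gamma\notin X$ and $\gamma(b)\in X_b$. We bound $h(b)$ by induction on $\dim G$, the case $G=0$ being trivial. Apply Proposition 9.2 to $\mathcal X$, with $S$ a point of height zero.

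By Corollary 4.2, only finitely many $\gamma$ have $d(\gamma)<C$. Each of those not in $X$ meets $\mathcal X$ at finitely many points. We may therefore assume that $d(\gamma)\ge C$ and $h(b)\ge C$. Then $\gamma(b)+H_b\subset X_b$ for some $H\in\mathcal H$.

After shrinking $U$, the quotient map $p:G_U\to(G/H)_U$ is smooth, hence open. Let $\mathcal X'$ be the complement of $p(G_U\smallsetminus\mathcal X)$. This closed set contains $p(\gamma(b))$, but its generic fibre $X'$ does not contain $p(\gamma)$. Outside finitely many fibres, $\mathcal X'$ is the closure of $X'$. The induction hypothesis for $(G/H,p(\Gamma),X')$ bounds $h(b)$. Since $\mathcal H$ is finite, the theorem follows. ∎

## 10. Complements

By Northcott's theorem, the result has the following consequence.

**Corollary 10.1.** *Fix a number field of definition for $B$ and an integer $n$. For all but finitely many points $b$ of degree at most $n$ over this field, the intersection of $X_b$ with the specialization of $\Gamma$ is the specialization of $X\cap\Gamma$.*

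Here is a non-isotrivial counterpart of Beukers' equation. Let $E$ be an elliptic curve over $k$. For a point $p$ of $E$ and an integer $n$, let $f_{n,p}$ be a function with divisor $n(p)-(np)-(n-1)(0)$.

**Corollary 10.2.** *Let $p,p'\in E(F)$ be non-constant, with $p\ne\pm p'$, and let $u\in F$ be non-constant. Consider the equations*
$$\frac{f_{n,p(b)}(p'(b))}{f_{n,p(b)}(-p'(b))}=u(b)^m\qquad(n,m\in\mathbf Z),$$
*where the numerator and denominator are required to be finite and nonzero. The solutions $b$ of those equations that do not hold identically have height bounded independently of $n$ and $m$.*

*Proof.* Let $G$ be the generalized Jacobian of $E_F$ with modulus $(p')+(-p')$. It is an extension of $E_F$ by $\mathbf G_m$ with non-constant class $\pm2p'$. The divisor of a function $f$ has class $f(p')/f(-p')\in\mathbf G_m$.

Let $X$ be the closed curve of classes $(y)-(0)$ with $y\ne\pm p'$, and put $\sigma=(p)-(0)$. Apart from finitely many $b$, the equation says that $n\sigma-m\cdot u$ specializes into $X_b$.

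Since the extension class is not torsion, every nonzero quotient of $G$ is isogenous to $G$ or to $E_F$. As $p$ and $u$ are non-constant, the group generated by $\sigma$ and $u$ is constant-free. The theorem applies. ∎

**Remark 10.3.** Some hypothesis on constants is necessary, as the equation $t=2^n$ shows. The isotriviality of the abelian quotient is essential to our method in Proposition 4.1, where the curve $b'\mapsto\pi\gamma(b')$ must lie in the abelian quotient of the single fibre $G_b$.
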